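\documentclass[12pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\hol}{hol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Smoothness of the dual leaves\\ of a transnormal submetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

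\begin{abstract}
We prove that the dual leaves of a transnormal submetry of a complete smooth
Riemannian manifold are smooth submanifolds and form a singular foliation,
although the fibers are in general only of class $C^{1,1}$. This answers a
question of Lytchak and Wilking.
\end{abstract}

\section{Introduction and main result}

Let $M$ be a complete connected smooth Riemannian manifold. A map $P:M\to Y$
onto a metric space is a \emph{submetry} if it sends every ball onto the ball
with the corresponding center and the same radius. It is \emph{transnormal} if
its fibers are topological manifolds without boundary. Riemannian submersions,
quotient maps of proper isometric actions and singular Riemannian foliations
with closed leaves are examples. The fibers of a transnormal submetry are
$C^{1,1}$ submanifolds, and a geodesic orthogonal to one fiber is orthogonal to
all the fibers it meets \cite{KL}. Such a geodesic is called
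\emph{horizontal}. Write $H_x$ for the normal space at $x$ of the fiber through
$x$. The \emph{dual leaf} of $x$ is
\begin{equation}\label{dual}
D(x):=\{x'\in M:\text{ a broken horizontal geodesic joins $x$ to $x'$}\}.
\end{equation}

Dual leaves were introduced by Wilking \cite{Wi}. When the fibers are smooth,
he showed that they are smooth immersed submanifolds whose tangent spaces are
spanned by a family of vector fields on $M$ \cite[Proposition~2.1]{Wi}. The
proof is that of the orbit theorem of Stefan \cite{St} and Sussmann \cite{Su}.
Lytchak and Wilking \cite{LW} treated fibers of class $C^2$ and obtained a
singular foliation of class $C^1$. They also proved that the fibers are $C^2$
if $M$ has nonnegative curvature. In general the fibers are not $C^2$
\cite{BG}, and the following problem was left open \cite[Question~1.10]{LW}:
\begin{quote}
\emph{Are the dual leaves of a transnormal submetry leaves of a singular
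foliation?}
\end{quote}

The difficulty is that the vector fields which generate \eqref{dual} are only
Lipschitz continuous. Their flows need not be differentiable, so they cannot be
used to transport tangent vectors. The Frobenius theorems for Lipschitz fields
\cite{Ra,MM} require an involutivity condition, which is not available here.

We answer the question affirmatively. It turns out that the lack of regularity
is entirely transverse to the dual leaves.

\begin{theorem}\label{main}
Let $P:M\to Y$ be a transnormal submetry of a complete connected smooth
Riemannian manifold.
\begin{enumerate}
\item[(i)] Every dual leaf $D$ is a connected, injectively immersed $C^\infty$
submanifold of $M$.
\item[(ii)] For every fiber $L$, the set $D\cap L$ is a $C^\infty$ submanifold
of $D$, along which the spaces $H_x$ form a $C^\infty$ subbundle of $TD$.
\item[(iii)] There is a family $\mathcal Z$ of compactly supported vector
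fields on $M$ such that
\[
T_xD(x)=\Span\{Z(x):Z\in\mathcal Z\}\quad\text{for all $x\in M$}.
\]
Each $Z\in\mathcal Z$ is of class $C^{0,\alpha}$ on $M$ for every $\alpha<1$,
and of class $C^\infty$ on every dual leaf.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
The fibers of $P$ are smooth inside every dual leaf which is open in $M$. In
particular, a transnormal submetry with only one dual leaf has smooth fibers.
\end{corollary}

\begin{remark}
Some comments on the statement are in order.
\begin{itemize}
\item[(a)] As in \cite{Wi}, by a singular foliation we mean a partition into
connected immersed submanifolds whose tangent spaces are spanned by vector
fields on $M$. The fields in (iii) cannot be taken $C^1$, see
Example~\ref{ex1}. We do not know whether they can be taken Lipschitz, and we
do not construct product charts.
\item[(b)] Parts (i) and (ii) go beyond \cite{LW} even for $C^2$ fibers, and
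even in nonnegative curvature. It is shown there that smoothness of the fibers
propagates along dual leaves, so that a dual leaf is smooth if it contains a
point near which the fibers are smooth. For the other dual leaves only $C^1$
regularity is obtained.
\item[(c)] There is no assumption on the curvature, on the brackets of
horizontal fields or on the singular fibers. The dual leaves may have different
dimensions.
\end{itemize}
\end{remark}

\begin{example}\label{ex1}
In the hyperbolic plane take a complete $C^{1,1}$ curve with geodesic curvature
$0$ on one half and $1/2$ on the other (compare \cite{BG}). The signed distance
from it is a transnormal submetry onto $\R$, and no fiber is $C^2$. The dual
leaves are the geodesics normal to the curve. Their tangent line field is
Lipschitz but not $C^1$.
\end{example}

The next example shows that transnormality cannot be dropped.

\begin{example}
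The distance from the ray $\{x_1\ge0,\ x_2=0\}$ is a submetry
$\R^2\to[0,\infty)$. The points joined to the origin by broken segments normal
to the fibers fill the closed half-plane $\{x_1\le0\}$, which has a boundary.
\end{example}

Here is an outline of the argument. We study families $\Phi(x,u)$ of end points
of broken horizontal geodesics which are Lipschitz in the starting point $x$
and uniformly smooth in a parameter $u$. Along such a family, $dP$ is
approximated with error $O(\eta)$ by secants joining members at distance
$\eta$. By interpolation, all $u$-derivatives of these secants are
$O(\eta^{-\e})$ for every $\e>0$. This forces $dP$ to be smooth along the
family, see subsection~\ref{s:tame}. One can then add a further geodesic
segment and repeat. The maximal rank argument of \cite{St,Su} now yields smooth
leaves in the regular part of $M$, see subsection~\ref{s:reg}.

At a singular fiber the space $H_x$ jumps, and it is not clear that the new
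directions belong to families which respect the fibers. We construct such
families only over the stratum of codimension one of $Y$, where the new
directions fill round spheres. In subsection~\ref{s:sing} we reach the deeper
strata by a limit argument. It uses Wilking's observation that focal Jacobi
fields are tangent to dual leaves \cite[Section~3]{Wi}, together with a
semicontinuity lemma from \cite{LW}.

\section{Proof of the main result}

\paragraph{Notation and known facts.}
Let $n=\dim M$ and $m=\dim Y$. Write $V_x=H_x^\perp$ for the tangent space of
the fiber, $\Hor=\bigcup_xH_x$, and $\gamma_h$ for the geodesic with initial
velocity $h$. Smooth means $C^\infty$. We use the following results.

\begin{itemize}
\item[(F1)] The fibers are closed $C^{1,1}$ submanifolds, possibly with
components of different dimensions, and $d(x,P^{-1}(y))=d(P(x),y)$. The set
$\Hor$ is invariant under the geodesic flow and closed in $TM$
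\cite{KL}.\footnote{Horizontal geodesics project to unit speed quasigeodesics,
and limits of quasigeodesics are quasigeodesics \cite{Pe2}. So a limit of unit
speed horizontal geodesics has a projection of unit speed, and is horizontal.}

\item[(F2)] The differential of $P$ at $x$ restricts to a homogeneous, norm
preserving submetry of $H_x$ onto the tangent cone $T_{P(x)}Y$ \cite{KL}. If
$h,h'\in\Hor$ have the same image, then $P\circ\gamma_h=P\circ\gamma_{h'}$
\cite[Proposition~12.7]{KL}.

\item[(F3)] The space $Y$ has curvature locally bounded below. It is the
disjoint union of strata $Y^0,\dots,Y^m$, where $Y^e$ is locally isometric to a
smooth Riemannian $e$-manifold \cite[Theorem~1.6]{KL},
\cite[Theorem~1.2]{LW}. The set $M_0:=P^{-1}(Y^m)$ of \emph{regular} points is
open and dense, and $P:M_0\to Y^m$ is a $C^{1,1}$ Riemannian submersion
\cite{KL}. If one inner point of a minimizing geodesic of $Y$ lies in $Y^m$,
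then all inner points do \cite{Pe1}.

\item[(F4)] The set $Y':=Y^m\cup Y^{m-1}$ is open. It is locally isometric to a
smooth Riemannian manifold with totally geodesic boundary $Y^{m-1}$
\cite[Theorem~1.3]{LW}. We put $M_1:=P^{-1}(Y')$.
\end{itemize}

For $y\in Y^m$ and $\xi\in T_yY$, the \emph{basic field}
$\hat\xi(x):=(dP_x)^*\xi$ is a locally Lipschitz normal field along
$P^{-1}(y)$.

Let $y=P(z)\in Y^{m-1}$, so that $T_yY=\R^{m-1}\times[0,\infty)$. A homogeneous
submetry between Euclidean spaces is linear. Hence (F2) gives an orthogonal
splitting $H_z=H_z^0\oplus K_z$ and a linear isometry
$\iota_z:H^0_z\to\R^{m-1}$ such that
\begin{equation}\label{wall}
P\bigl(\exp_z(h+k)\bigr)=\exp_y(\iota_zh,\abs k)
\quad\text{for small $h\in H_z^0$, $k\in K_z$}.
\end{equation}
So a horizontal geodesic in $M_1$ which meets $M_0$ is nonregular only at
isolated times, and it projects to a billiard trajectory in $Y'$. The last fact
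we need is noted in \cite{LW} as a consequence of (F4).

\begin{itemize}
\item[(F5)] For almost every unit vector $\xi\in TY^m$, the horizontal rays
whose initial velocity projects to $\xi$ stay in $M_1$.\footnote{The billiard
flow preserves the Liouville measure. A compact subset of $Y\setminus Y'$ has
zero $(m-1)$-dimensional measure, so it is covered by small balls of radii
$r_i$ with $\sum r_i^{m-1}<\e$. The doubled balls have volume $O(r_i^m)$. A
trajectory which first leaves $Y'$ inside the $i$-th ball has spent time at
least $r_i$ in the doubled ball. So, within a compact subset of $TY^m$, the
unit vectors for which this happens before time $T$ have measure $O(T\e)$.}
\end{itemize}

\subsection{Tubes around a fiber}\label{s:tube}

Fix $z_0\in M$. Let $y'=P(z_0)$, $L'=P^{-1}(y')$, $\nu=\dim H_{z_0}$ and
$\mu=\nu-m$. Since $\Hor$ is closed and $M_0$ is dense, $\mu\ge0$. Projecting
fixed smooth vector fields to $H_z$ and orthonormalizing, we get a frame
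$e(z)=(e_1(z),\dots,e_\nu(z))$ of $H_z$ on a neighborhood $O'$ of $z_0$ in
$L'$. It is a smooth function of $(z,H_z)$, hence Lipschitz in $z$. Put
\[
\Theta(z,a):=\exp_z\Bigl(\sum_ia_ie_i(z)\Bigr).
\]
If $O'$ and $r$ are small, $\Theta$ is a bi-Lipschitz map of $O'\times B_{2r}$
onto an open set, and $z$ is the unique point of $L'$ nearest to $\Theta(z,a)$;
see \cite[Section~4.1]{LW}. Here $B_r$ is the ball in $\R^\nu$ centered at $0$.

We call $\U:=\Theta(O'\times B_r)$ a \emph{tube}, and put $\pr\Theta(z,a):=z$.
The \emph{slices} $E_z:=\Theta(\{z\}\times B_r)$ are smooth submanifolds. Their
tangent spaces, denoted by $T_qE$, are spanned by the Lipschitz vector fields
\[
X_i:=(\partial_{a_i}\Theta)\circ\Theta^{-1},\qquad i=1,\dots,\nu,
\]
whose flows translate $a$. Since $\Theta$ is bi-Lipschitz,
\begin{equation}\label{foot}
C^{-1}d(\pr q,z)\le\dist(q,E_z)\le C\,d(\pr q,z)\quad\text{for $q\in\U$,
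$z\in O'$}.
\end{equation}
The function $\frac12d(\cdot,L')^2=\frac12d(P(\cdot),y')^2$ is $C^{1,1}$ on
$\U$. Thus $\zeta:=\nabla\frac12d(\cdot,y')^2$ exists on $P(\U\cap M_0)$, the
map $x\mapsto\zeta(P(x))$ is locally Lipschitz on $\U\cap M_0$, and
\begin{equation}\label{prform}
\pr x=\exp_x\bigl(-(dP_x)^*\zeta(P(x))\bigr)\quad\text{for $x\in\U\cap M_0$}.
\end{equation}

\begin{lemma}\label{tube}
If the tube is small enough, the following hold.
\begin{enumerate}
\item[(a)] $V_q+T_qE=T_qM$ for all $q\in\U$. In particular
$F_q:=V_q\cap T_qE$ has dimension $\mu$ if $q$ is regular.
\item[(b)] For all $z\in O'$, the set $E_z\cap M_0$ is dense in $E_z$, and
$E_z\cap M_1$ is connected.
\item[(c)] If $\Theta(z,a)\in\U$ is regular, so is $\Theta(z,ta)$ for
$0<t\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) failed at points $q_j\to z_0$, there would be unit vectors in $H_{q_j}$
orthogonal to $T_{q_j}E$. A limit of them would lie in $H_{z_0}$, because
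$\Hor$ is closed, and would be orthogonal to $T_{z_0}E=H_{z_0}$. This is
impossible.

By (a), every fiber meets $E_z$ in a $C^1$ submanifold of dimension at most
$\mu$. Apply Hurewicz's inequality to $P$ on compact subsets of $E_z$, and then
the countable sum theorem \cite[Theorems VI.7 and III.2]{HW}. It follows that
$E_z\setminus M_0$ has topological dimension at most $\nu-1$, and
$E_z\setminus M_1$ at most $\nu-2$. This gives (b), by
\cite[Theorem~IV.4]{HW}.

The curve $t\mapsto P(\Theta(z,ta))$ is minimizing on $[0,2]$, so (c) follows
from (F3).
\end{proof}

From now on all tubes satisfy Lemma~\ref{tube}.

\subsection{Differentiation along tame families}\label{s:tame}

Let $\Phi(x,u)$ be defined on an open subset of $M\times\R^N$, with values in a
manifold. We call $\Phi$ \emph{tame} if it is smooth in $u$ and, near every
point and in smooth coordinates,
\[
\abs{\Phi(x,u)-\Phi(x',u)}\le C\abs{x-x'},\qquad
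\abs{\partial_u^\beta\Phi(x,u)}\le C_\beta\quad\text{for all $\beta$}.
\]
Smooth functions of tame maps are tame. The interpolation inequality
$\norm g_{C^k}\le C\norm g_{C^0}^{1-k/l}\norm g_{C^l}^{k/l}$ on a ball, with
$l$ large, gives locally
\begin{equation}\label{interp}
\norm{\Phi(x,\cdot)-\Phi(x',\cdot)}_{C^k}\le C_{k,\e}\abs{x-x'}^{1-\e}
\quad\text{for all $k$ and all $\e>0$}.
\end{equation}
We call $\Phi$ \emph{uniformly open} if near every point there are
$c,\eta_0>0$ such that $\Phi(B(x,\eta),u)\supset B(\Phi(x,u),c\eta)$ for all
$\eta<\eta_0$.

All the regularity in Theorem~\ref{main} comes from the following lemma.

\begin{lemma}\label{key}
Let $\Phi$ be a tame, uniformly open map into $\R^d$, and let $f$ be a
$C^{1,1}$ map defined near its image. If $f\circ\Phi$ is tame, then
$(df)\circ\Phi$ is tame.
\end{lemma}

\begin{proof}
The Lipschitz estimate in $x$ is clear. We must bound the derivatives of
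$g(u):=df(\Phi(x,u))$, locally uniformly in $x$. We work in a small
neighborhood of a point of the domain. No constant below depends on $x$, $u_0$
or $\rho$.

Fix $k\ge1$ and put $\e=1/(2k(k+1))$. Given $u_0$ and a small $\rho>0$, let
$\eta=\rho^k$. By openness there are $x_1,\dots,x_d\in B(x,\eta)$ such that the
matrix $A(u)$ with columns
\[
\eta^{-1}\bigl(\Phi(x_i,u)-\Phi(x,u)\bigr),\qquad i=1,\dots,d,
\]
satisfies $A(u_0)=\frac c2I$. Let $b(u)$ be the matrix with columns
$\eta^{-1}\bigl(f(\Phi(x_i,u))-f(\Phi(x,u))\bigr)$. Since
$\abs{\Phi(x_i,u)-\Phi(x,u)}\le C\eta$ and $f\in C^{1,1}$, we have
\begin{equation}\label{secant}
\abs{g(u)A(u)-b(u)}\le C\eta\quad\text{for all $u$}.
\end{equation}
Applying \eqref{interp} to $\Phi$ and to $f\circ\Phi$, we get
\[
\norm A_{C^k}+\norm b_{C^k}\le C\eta^{-\e}=C\rho^{-k\e}.
\]
In particular $\abs{A(u)-A(u_0)}\le C\rho^{1-k\e}$ on $B(u_0,\rho)$. So for
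small $\rho$ the matrix $A$ is invertible on this ball, with
$\abs{A^{-1}}\le C$.

A derivative of order $k$ of $bA^{-1}$ is a sum of products. Each product
contains, besides factors $A^{-1}$, at most $k+1$ factors taken from $b$ and
the derivatives of $A$ and $b$. Hence it is bounded on $B(u_0,\rho)$ by
$C\rho^{-k(k+1)\e}=C\rho^{-1/2}$. Let $Q$ be the Taylor polynomial of $bA^{-1}$
at $u_0$ of degree $k-1$. By \eqref{secant},
\[
\sup_{B(u_0,\rho)}\abs{g-Q}\le C\rho^k+C\rho^{k-1/2}\le C\rho^{k-1/2}.
\]
Such a polynomial exists for every center $u_0$ and every small $\rho$, and $g$
is bounded. By Campanato's theorem \cite{Ca}, $g$ is locally of class
$C^{k-1,1/2}$, with a bound independent of $x$. Since $k$ is arbitrary, the
lemma follows.
\end{proof}

\begin{corollary}\label{footcor}
Let $\Phi$ be a tame, uniformly open map into $M_0$ such that $P\circ\Phi$ is
tame. Then $(dP)\circ\Phi$ is tame. Suppose moreover that $\Phi$ takes values
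in a tube and that $\zeta\circ P\circ\Phi$ is tame. Then $z:=\pr\circ\Phi$ and
$H_z$ are tame, and hence so is $e(z)$.
\end{corollary}

\begin{proof}
The first statement is Lemma~\ref{key} with $f=P$. Then $z$ is tame by
\eqref{prform}. In a smooth chart of $M$, write $L'$ as the graph of a
$C^{1,1}$ map $f$, so that $z=(s,f(s))$. Both $s$ and $f(s)$ are tame. The map
$s$ is uniformly open, because $\Phi$ is and $\Theta$ is bi-Lipschitz. By
Lemma~\ref{key}, $df(s)$ is tame, and so is $H_z$.
\end{proof}

\subsection{Plaques in the regular part}\label{s:reg}

We introduce two kinds of \emph{elementary maps} between open subsets of $M_0$.

\emph{Translations.} Take smooth coordinates on a small strongly convex ball of
$Y^m$. For $v\in\R^m$ such that $y=P(x)$ and $y+v$ lie in the ball, put
\begin{equation}\label{transl}
\tau_v(x):=\exp_x\bigl((dP_x)^*\exp_y^{-1}(y+v)\bigr).
\end{equation}
Then $P(\tau_v(x))=P(x)+v$ and $\tau_v^{-1}=\tau_{-v}$.

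\emph{Rotations.} Take a tube with $y'\in Y^{m-1}$, so small that \eqref{wall}
holds on all slices and normal coordinates at $y'$ cover its projection. Then
$\dim K_z=\mu+1$, and $\zeta$ is smooth by (F4). Let $\psi$ consist of the first
$m-1$ normal coordinates at $y'$. By \eqref{wall}, $\psi\circ P\circ\exp_z$ is
linear on $H_z$, of rank $m-1$, with kernel $K_z$. Therefore
\begin{equation}\label{K}
K_z=\ker\bigl(d\psi\circ dP_x\circ(d\exp_z)_\kappa|_{H_z}\bigr)
\quad\text{for every regular $x=\exp_z\kappa\in E_z$}.
\end{equation}
Taking $x=\Theta(z,a_0)$ with $a_0$ fixed, we see that $K_z$ is locally
Lipschitz in $z$. After shrinking $O'$, choose an orthonormal frame of $K_z$
which is a smooth function of $(z,K_z)$. It lets the group $O(\mu+1)$ act on
$K_z$. For $R\in O(\mu+1)$ put
\begin{equation}\label{rot}
\varrho_R\bigl(\exp_z(h+k)\bigr):=\exp_z(h+Rk),\qquad h\in H_z^0,\ k\in K_z.
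\end{equation}
Then $P\circ\varrho_R=P$, $\pr\circ\varrho_R=\pr$ and
$\varrho_R^{-1}=\varrho_{R^{-1}}$.

Elementary maps are locally bi-Lipschitz, locally uniformly in the parameter
$v$ or $R$. They move each point along a broken horizontal geodesic. A
\emph{word} is a family
\[
\Phi(x,u)=\Phi_u(x)=g^N_{u_N}\circ\dots\circ g^1_{u_1}(x)
\]
of compositions of elementary maps, where $u_j$ is a local coordinate for the
parameter of $g^j$. Some parameters may be frozen. For fixed $u$, the inverse
$\Phi_u^{-1}$ is a word with all parameters frozen. Every word is uniformly
open and satisfies
\begin{equation}\label{base}
P(\Phi(x,u))=\beta(P(x),u)
\end{equation}
locally, where $\beta$ is smooth and each $\beta(\cdot,u)$ is a local
diffeomorphism.

\begin{proposition}\label{words}
If $\Phi$ is a word, then $\Phi$ and $(dP)\circ\Phi$ are tame.
\end{proposition}

\begin{proof}
We use induction on the length, starting from $\Phi(x,u)=x$. Suppose that
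$\Phi$ is tame. By \eqref{base}, $P\circ\Phi$ is tame, and then
$(dP)\circ\Phi$ is tame by Corollary~\ref{footcor}. Formula \eqref{transl}
shows that $\tau_v(\Phi(x,u))$ is tame, with parameter $(u,v)$.

In the case of a rotation $\zeta$ is smooth, so $z=\pr\circ\Phi$ and $H_z$ are
tame by Corollary~\ref{footcor}. Then $\kappa=\exp_z^{-1}\Phi$ is tame. So is
$K_z$, being by \eqref{K} the kernel of a tame linear map of maximal rank. By
\eqref{rot}, $\varrho_R(\Phi(x,u))$ is tame.
\end{proof}

A word is \emph{centered at $p$} if $\Phi_0$ is the identity near $p$.

\begin{proposition}\label{regular}
To each $p\in M_0$ one can assign a germ $\Sigma_p$ of smooth submanifold
through $p$ with the following properties.
\begin{enumerate}
\item[(a)] There is a word $\Psi$ centered at $p$ such that $\Psi(p,\cdot)$ is,
near $0$, a submersion onto $\Sigma_p$. In particular $\Sigma_p\subset D(p)$.
\item[(b)] A small representative of $\Sigma_p$ represents $\Sigma_q$ at each
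of its points $q$. Every elementary map $g$ sends $\Sigma_p$ onto
$\Sigma_{g(p)}$.
\item[(c)] If $\Phi$ is a word centered at $p$, then $\Phi$ is a smooth map
$\Sigma_p\times\R^N\to\Sigma_p$ near $(p,0)$.
\item[(d)] The maps $P$ and $dP$ are smooth along $\Sigma_p$, and $\Sigma_p$
contains the germ of $\exp_p(H_p)$ at $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the set of points reached from $p$ by compositions of
elementary maps. For $x\in\mathcal O$ and a word $\Phi$, the map
$\Phi(x,\cdot)$ is smooth by Proposition~\ref{words}. Let $d$ be the largest
rank of these maps, attained by $\Phi(x,\cdot)$ at $u_0$. Choose a composition
$g$ of elementary maps with $g(\Phi(x,u_0))=p$, and put
\[
\Psi_u:=g\circ\Phi_{u_0+u}\circ\Phi_{u_0}^{-1}\circ g^{-1}.
\]
This word is centered at $p$, and $\Psi(p,u)=g(\Phi(x,u_0+u))$ is smooth in
$u$. On a suitable $d$-dimensional disc through $0$ this map is also
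bi-Lipschitz, because $g$ is. So its rank at $0$ is at least $d$, and by
maximality it equals $d$ near $0$. By the rank theorem, $\Psi(p,\cdot)$ is a
submersion onto a germ $\Sigma_p$ of dimension $d$.

Let $\Phi'$ be another word centered at $p$. The smooth map
$(u,u')\mapsto\Phi'_{u'}(\Psi_u(p))$ also has constant rank $d$ near $0$. Its
image is a $d$-dimensional germ containing $\Sigma_p$, hence equal to
$\Sigma_p$. This proves (c). It also shows that every word centered at $p$
which has rank $d$ there defines the same germ.

To get (b), apply this to the words $\Psi_{u_1+u}\circ\Psi_{u_1}^{-1}$ at
$q=\Psi_{u_1}(p)$ and $g\circ\Psi_u\circ g^{-1}$ at $g(p)$. The first part of
(d) follows from (a), \eqref{base} and Proposition~\ref{words}. The second
follows from (c) with $\Phi_v=\tau_v$.
\end{proof}

By (d), $P|_{\Sigma_p}$ is a smooth submersion. So $\Sigma_p$ meets the fiber
through $p$ in a smooth submanifold with tangent space $T_p\Sigma_p\cap V_p$.

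For a general tube we have not shown that $\zeta$ is smooth. For this reason we
also need families which preserve each fiber.

\begin{lemma}\label{vertical}
Let $p$ be a regular point of a tube and let $L$ be its fiber. There is a tame
family $\Psi^\flat$ defined near $(p,0)$, with $\Psi^\flat(x,0)=x$, such that:
\begin{enumerate}
\item[(a)] for $x$ near $p$, $\Psi^\flat$ is a smooth map
$\Sigma_x\times\R^N\to\Sigma_x$ near $(x,0)$;
\item[(b)] $\Psi^\flat(p,\cdot)$ is, near $0$, a submersion onto
$\Sigma_p\cap L$;
\item[(c)] $\pr\circ\Psi^\flat$ and $e\circ\pr\circ\Psi^\flat$ are tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Psi$ from Proposition~\ref{regular}(a), with $\beta$ as in \eqref{base}.
In coordinates near $P(p)$ put
\[
\Psi^\flat(x,u):=\tau_w(\Psi(x,u)),\qquad w=P(x)-\beta(P(x),u).
\]
This family is tame by \eqref{transl} and Proposition~\ref{words}, and
$P(\Psi^\flat(x,u))=P(x)$. Property (a) follows from
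Proposition~\ref{regular}(c),(d). The map $\Psi^\flat(p,\cdot)$ is
$\Psi(p,\cdot)$ followed by the smooth retraction
$q\mapsto\tau_{P(p)-P(q)}(q)$ of $\Sigma_p$ onto $\Sigma_p\cap L$. This gives
(b).

The map $\Psi^\flat(\cdot,u)$ has the Lipschitz inverse
$x'\mapsto\Psi_u^{-1}(\tau_{-w}x')$, with $w=P(x')-\beta(P(x'),u)$. So
$\Psi^\flat$ is uniformly open. Finally,
$\zeta(P(\Psi^\flat(x,u)))=\zeta(P(x))$ is Lipschitz in $x$ and independent of
$u$, hence tame. Corollary~\ref{footcor} gives (c).
\end{proof}

\subsection{Plaques through singular points}\label{s:sing}

A \emph{plaque} is an embedded smooth submanifold $\Sigma\subset M$ in which
regular points are dense, and whose germ at each of its regular points $p$ is
$\Sigma_p$. Call $q\in M$ \emph{good} if exactly one germ of plaque passes
through $q$, and this germ lies in $D(q)$ and contains the germ of
$\exp_q(H_q)$. Regular points are good by Proposition~\ref{regular}.

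\begin{theorem}\label{good}
Every point of $M$ is good. Moreover, for every tube and every $z\in O'$ there
is a smooth submanifold $S$ of $M$, with $z\in S\subset O'$, such that $e$ is
smooth on $S$ and $\Theta(S\times B_r)$ is a plaque.
\end{theorem}

The proof needs four lemmas.

\begin{lemma}\label{variation}
Let $G$ be an open set of good points and let $\gamma:[0,t_0]\to G$ be a
horizontal geodesic. If $J$ is a Jacobi field with $J(t_0)=0$ and
$J'(t_0)\in H_{\gamma(t_0)}$, then $J(0)$ is tangent to the plaque through
$\gamma(0)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a plaque which is closed in an open set $\mathcal N\subset G$.
A horizontal geodesic segment in $\mathcal N$ which meets $\Sigma$ lies in
$\Sigma$. Indeed, the set of times spent in $\Sigma$ is closed, and it is open
because the points of $\Sigma$ are good.

Subdivide $\gamma$ into finitely many segments, the $j$-th of which lies in
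such a plaque $\Sigma^j\subset\mathcal N^j$. Consecutive plaques coincide near
the common end point. The field $J$ is the variation field of the horizontal
geodesics
\[
\gamma_s(t)=\exp_{\gamma(t_0)}\bigl((t-t_0)(\gamma'(t_0)+sJ'(t_0))\bigr).
\]
For small $s$ the $j$-th segment of $\gamma_s$ lies in $\mathcal N^j$. Going
back from $t_0$ one segment at a time, we find that it lies in $\Sigma^j$. So
$s\mapsto\gamma_s(0)$ is a smooth curve in the plaque through $\gamma(0)$.
\end{proof}

\begin{lemma}\label{slice}
Let $p$ be a regular point of a tube. If $F_p\subset T_p\Sigma_p$, then
$T_pE\subset T_p\Sigma_p$.
\end{lemma}

\begin{proof}
Let $z=\pr p$. We may assume $z\ne p$, since otherwise $T_pE=H_p$. Let
$c:[0,1]\to E_z$ be the minimizing geodesic from $p$ to $z$. For $h\in H_z$ let
$J_h$ be the Jacobi field along $c$ with $J_h(1)=0$ and $J_h'(1)=h$. Then
$h\mapsto J_h(0)$ is an isomorphism $H_z\to T_pE$. Let $F'\subset H_z$
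correspond to $F_p$.

The points $c(t)$ with $t<1$ are regular by Lemma~\ref{tube}(c). Choose
$t_j\uparrow1$ such that $H_{c(t_j)}$ converges to a space $N$. Then
$\dim N=m$, and $N\subset H_z$ because $\Hor$ is closed. Apply
Lemma~\ref{variation} with $G=M_0$ to the fields vanishing at $t_j$, and pass
to the limit. We get $J_h(0)\in T_p\Sigma_p$ for all $h\in N$.

Let $L$ be the fiber through $p$. By \eqref{prform} and (F2), the minimizing
geodesics from the points of $L\cap E_z$ to $z$ all have the same projection.
Hence $J_h(t)\in V_{c(t)}$ for $h\in F'$. Dividing by $t-1$ and letting
$t=t_j\to1$, we obtain $F'\perp N$. Since $\dim F'=\mu$, we have
$H_z=F'\oplus N$, and the lemma follows.
\end{proof}

\begin{lemma}\label{product}
Let $\U$ be a tube such that $F_p\subset T_p\Sigma_p$ for all regular $p\in\U$.
Assume that one of the following holds:
\begin{enumerate}
\item[(1)] $y'\in Y^{m-1}$, and the rotations \eqref{rot} are defined on $\U$;
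\item[(2)] all points of $M_1$ are good.
\end{enumerate}
Then every $z\in O'$ is good, and there is $S$ as in Theorem~\ref{good}.
\end{lemma}

\begin{proof}
By Lemma~\ref{slice}, the fields $X_i$ are tangent to every plaque in $\U$ at
its regular points, hence everywhere by continuity. They are Lipschitz, so by
uniqueness for ordinary differential equations their trajectories locally
remain in the plaque (compare \cite[Section~2.2]{MM}). Since their flows
translate $a$, a plaque through $\Theta(z,a)$ coincides near that point with
$\Theta(S\times B_r)$, for a germ $S$ at $z$ of a subset of $L'$.

Put $G=M_0$ in case (1) and $G=M_1$ in case (2). If $\Theta(z,a)\in G$, the
plaque is unique and we denote this germ by $S(z,a)$. It is locally constant in
$a$. We claim that it does not depend on $a$. In case (2) this follows from
Lemma~\ref{tube}(b). In case (1), $E_z\cap M_0$ is the set $\{k\ne0\}$ in
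\eqref{wall}, which is connected unless $\mu=0$. If $\mu=0$, its two components
are exchanged by $\varrho_{-1}$. This map preserves $\pr$ and sends plaques to
plaques, by Proposition~\ref{regular}(b). The claim follows, and we write
$S(z)$ for the common germ.

Next we show that $S(z)$ is smooth. Take a regular point $p=\Theta(z,a_0)$,
with fiber $L$. By Lemma~\ref{vertical}(b),(c), the maps $\pr$ and $e\circ\pr$
are smooth on $\Sigma_p\cap L$. By \eqref{foot}, the kernel of the differential
of $\pr|_{\Sigma_p\cap L}$ at a point $q$ is
\[
T_q\Sigma_p\cap V_q\cap T_qE=F_q,
\]
which has constant dimension $\mu$. So the image of a small neighborhood of $p$
is a smooth submanifold $S$ of dimension
\[
\dim\Sigma_p-m-\mu=\dim\Sigma_p-\nu,
\]
and $e$ is smooth on $S$. The map $\Theta$ is smooth and bi-Lipschitz on
$S\times B_r$. Hence $\Sigma:=\Theta(S\times B_r)$ is an embedded submanifold
of the same dimension as $\Sigma_p$. Since $S\subset S(z)$ as germs, $\Sigma$
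is contained in $\Sigma_p$ near $p$, and therefore coincides with it.

After shrinking $S$, the set $S$ represents $S(z',a_0)=S(z')$ at each
$z'\in S$. So the germ of $\Sigma$ at each of its regular points $q$ is
$\Sigma_q$. Regular points are dense in $\Sigma$ by Lemma~\ref{tube}(b). Thus
$\Sigma$ is a plaque. It contains $E_z$, and it lies in $D(z)$ because
$S\subset\pr(\Sigma_p)\subset D(p)=D(z)$.

Finally, any plaque through $z$ has the form $\Theta(S_1\times B_r)$ near $z$.
Looking at a regular point $\Theta(z,a)$ with $a$ small, we find $S_1=S(z)$ as
germs. So the germ of plaque through $z$ is unique.
\end{proof}

For the last lemma we use the following semicontinuity statement
\cite[Lemma~3.2]{LW}. Let $\Lambda_i\to\Lambda$ be Lagrangian spaces of normal
Jacobi fields along geodesics $\gamma_i\to\gamma$. Let $I$ be a compact
interval at whose end points no nonzero field of $\Lambda$ vanishes. Let
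$\Lambda_i^\circ$ be the span of the fields of $\Lambda_i$ with a zero in $I$.
Then every subsequential limit of $\Lambda_i^\circ$ contains all the fields of
$\Lambda$ with a zero in $I$.

\begin{lemma}\label{focal}
Assume that all points of $M_1$ are good. Then $F_p\subset T_p\Sigma_p$ for
every regular point $p$ of every tube.
\end{lemma}

\begin{proof}
By (F5) and Fubini's theorem, for almost every $y\in Y^m$ there is a dense set
of $\xi\in T_yY$ whose horizontal rays stay in $M_1$. We call these vectors
\emph{typical}. The points over such $y$ are dense in $\Sigma_p$, and $F_q$ and
$T_q\Sigma_p$ are continuous in $q\in\Sigma_p$. So we may assume that $y=P(p)$
has this property. We may also assume $\pr p\neq p$, since otherwise $F_p=0$.

\emph{Step 1: a family of Lagrangians.} Let $L$ be the fiber through $p$. By
Rademacher's theorem there are points $x_j\to p$ of $L$ at which all basic
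fields are differentiable along $L$. Passing to a subsequence, the bounded
bilinear maps $(v,\xi)\mapsto\nabla_v\hat\xi$ at $x_j$ converge to a bilinear
map $B:V_p\times T_yY\to T_pM$. The form $\langle B(v,\xi),v'\rangle$ is
symmetric in $v,v'\in V_p$, being a limit of second fundamental forms. Also
$B(v,\xi)\perp\hat\xi(p)$, because $\hat\xi$ has constant length.

For $\xi\ne0$ consider the following spaces of Jacobi fields along
$\gamma=\gamma_{\hat\xi(p)}$:
\begin{align*}
W_\xi&:=\{J:\ J(0)\in V_p,\ J'(0)=B(J(0),\xi)\},\\
\Lambda_\xi&:=W_\xi\oplus\{J:\ J(0)=0,\ J'(0)\in H_p\cap\hat\xi(p)^\perp\}.
\end{align*}
Then $\dim W_\xi=n-m$, and $\Lambda_\xi$ is a Lagrangian space of normal Jacobi
fields which depends continuously on $\xi$.

\emph{Step 2: their zeros.} By (F2), the map
$\hol_t(x):=\gamma_{\hat\xi(x)}(t)$ sends $L$ into a single fiber. It is
differentiable at $x_j$, and the fields of $W_\xi$ are the limits of the fields
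$t\mapsto(d\hol_t)_{x_j}v$. Hence
\begin{equation}\label{Wvert}
J(t)\in V_{\gamma(t)}\quad\text{for all $J\in W_\xi$ and all $t$}.
\end{equation}

Suppose now that $q=\gamma(t_1)$ is regular and that the segment of $\gamma$
from $z=\gamma(t_0)$ to $q$ lies in the slice $E_z$ of some tube. The map
$\hol_{t_1}$ has a locally Lipschitz left inverse, obtained by running the
geodesics backwards. Indeed, by (F2) their velocities at time $t_1$ form a
basic field. Moreover $\pr\circ\hol_{t_1}=\hol_{t_0}$ near $p$. Differentiating
the left inverse estimate and \eqref{foot} at $x_j$, and passing to the limit,
we obtain
\[
\abs{J(0)}\le C\abs{J(t_1)},\qquad\dist(J(t_1),T_qE)\le C\abs{J(t_0)}
\qquad\text{for $J\in W_\xi$}.
\]
So evaluation at $t_1$ maps $\{J\in W_\xi:J(t_0)=0\}$ injectively into $F_q$.
Since $\dim F_q=\dim H_z-m$, the values at $t_0$ of the fields of $W_\xi$ fill
a space of dimension at least $n-\dim H_z=\dim V_z$. In view of \eqref{Wvert},
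equality holds. Thus
\begin{equation}\label{count}
\{J(t_0):J\in W_\xi\}=V_z,\qquad
\{J(t_1):J\in W_\xi,\ J(t_0)=0\}=F_q.
\end{equation}
If $J\in\Lambda_\xi$ vanishes at $t_0$, then
\[
\langle J'(t_0),\tilde J(t_0)\rangle=\langle J(t_0),\tilde J'(t_0)\rangle=0
\quad\text{for all $\tilde J\in W_\xi$}.
\]
By \eqref{count}, $J'(t_0)$ is horizontal.

\emph{Step 3: passage to the limit.} Let $\xi$ be typical and $t_0>0$. The
nonregular times of $\gamma$ are isolated, so Step 2 applies with a tube at
$\gamma(t_0)$ and a regular time $t_1$ close to $t_0$. By
Lemma~\ref{variation} with $G=M_1$, every $J\in\Lambda_\xi$ with a zero at a
positive time satisfies $J(0)\in T_p\Sigma_p$.

Return to the given tube and let $\xi_0=-\zeta(y)$, so that the corresponding
geodesic reaches $\pr p$ at time $1$. By \eqref{count} with $t_0=1$ and
$t_1=0$, every vector of $F_p$ equals $J(0)$ for some $J\in\Lambda_{\xi_0}$
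with $J(1)=0$. Take typical vectors $\xi_i\to\xi_0$ and a suitable small
interval $I$ around $1$. By the semicontinuity statement, along a subsequence
$J$ is a limit of fields in $\Lambda_{\xi_i}^\circ$. All these fields are
tangent to $\Sigma_p$ at time $0$. Hence $J(0)\in T_p\Sigma_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{good}]
Let $P(z_0)\in Y^{m-1}$, and take a tube at $z_0$ on which rotations are
defined. For a regular point $p$ of this tube, the points $\varrho_R(p)$ fill a
sphere of dimension $\mu$. It lies both in the fiber and in the slice through
$p$, so its tangent space at $p$ is $F_p$. By Proposition~\ref{regular}(c),
$F_p\subset T_p\Sigma_p$. Case (1) of Lemma~\ref{product} shows that $z_0$ is
good.

Thus all points of $M_1$ are good. By Lemma~\ref{focal}, case (2) of
Lemma~\ref{product} now applies to every tube.
\end{proof}

\subsection{The foliation by dual leaves}

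\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{good}, every point lies on a plaque, and two plaques coincide
near each common point. So the plaques form a basis of a topology on $M$ which
is finer than the given one. Its connected components are injectively immersed
smooth manifolds. They are second countable, since they are connected and carry
a Riemannian metric.

Each point $q$ has a neighborhood in this topology which lies in $D(q)$. So
each component lies in one dual leaf. Conversely, the plaque through $q$
contains the germ of $\exp_q(H_q)$, so horizontal geodesics are continuous in
this topology. Hence the components are exactly the dual leaves, which proves
(i).

A plaque $\Theta(S\times B_r)$ meets $L'$ in $S$. The frame $e$ is smooth on
$S$ and tangent to the plaque. This proves (ii).

For (iii), fix $z_0\in M$, a tube at $z_0$ and a regular point
$p=\Theta(z_0,a_0)$. Let $\Psi^\flat$ be given by Lemma~\ref{vertical}. For
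$q=\Theta(z,a)$ near $z_0$ and small $u$ put
\[
\Gamma(q,u):=\Theta\bigl(\pr\Psi^\flat(\Theta(z,a_0),u),\,a\bigr),\qquad
Z_j(q):=\partial_{u_j}\Gamma(q,0).
\]
Then $\Gamma(q,0)=q$, and $\Gamma$ is tame by Lemma~\ref{vertical}(c). By
\eqref{interp}, each $Z_j$ is of class $C^{0,\alpha}$ for all $\alpha<1$.

By Theorem~\ref{good}, one and the same plaque $\Sigma=\Theta(S\times B_r)$
passes through $q$ and through $\Theta(z,a_0)$, and $\Theta$ is a
diffeomorphism $S\times B_r\to\Sigma$. By Lemma~\ref{vertical}(a), $\Gamma$ is
therefore a smooth map $\Sigma\times\R^N\to\Sigma$ near $(q,0)$. So the $Z_j$
are tangent to all dual leaves and smooth on each of them. The same is true of
the Lipschitz fields $X_i$.

Let $S$ now be the submanifold through $z_0$. The proof of Lemma~\ref{product}
shows that $\pr$ is a submersion of $\Sigma_p\cap P^{-1}(P(p))$ onto $S$.
Together with Lemma~\ref{vertical}(b), this shows that the vectors $Z_j(z_0)$
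span $T_{z_0}S$. The vectors $X_i(z_0)$ span $H_{z_0}$. So together they span
$T_{z_0}D(z_0)=T_{z_0}S\oplus H_{z_0}$. Multiplying these fields by a smooth
cutoff function equal to $1$ at $z_0$, and letting $z_0$ vary, we obtain the
family $\mathcal Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A dual leaf $D$ is a countable union of plaques. If it is open in $M$, it must
have dimension $n$, so its smooth structure is the one induced from $M$. The
statement then follows from Theorem~\ref{main}(ii).
\end{proof}

\end{document}
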